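\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumerate,fullpage,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Cl}{\operatorname{Cl}}
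\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\At}[1]{A_{#1}^{\mathrm{trop}}}
\newcommand{\LA}[1]{LA_{#1}^{\mathrm{trop}}}
\newcommand{\eps}{\varepsilon}

\title{On the connectivity of the boundary complex of $\mathcal{A}_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $g\geq 5$ and every prime $p$, we determine, up to a factor of three and an additive constant, the first degree in which the boundary complex of $\cA_g$ has reduced homology modulo $p$. Rationally this degree is $2g-1$. In contrast, we show that the connectivity of the boundary complex has maximal order $\log g$. At the prime $2$ our answer is exact for all large odd $g$ and almost all even $g$: the first homology lies in degree one more than the binary digit sum of $g$, and its dimension is superexponential in $g$. We also relate the second homotopy group to cyclotomic class groups. The proofs combine Smith theory, Borel--Serre duality, and a coproduct defined by the canonical filtration of a Euclidean lattice.
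\end{abstract}

\maketitle

\section{Introduction}

Write $\cA_g$ for the moduli stack of $g$-dimensional principally polarized abelian varieties over $\mathbb{C}$. The boundary strata of a normal crossings toroidal compactification of $\cA_g$ are recorded by a finite cell complex, the \emph{boundary complex}. It is homeomorphic to the link $\LA{g}$ of the moduli space of tropical abelian varieties, and
\[
\widetilde H_{i-1}(\LA{g};\QQ)\cong \Gr^W_{g^2+g}H^{g^2+g-i}(\cA_g;\QQ);
\]
see \cite[Theorem 3.1]{BBCMMW}. Brandt, Bruce, Chan, Melo, Moreland and Wolfe computed these groups for $g\le 7$. They proved that the reduced rational homology of $\LA{g}$ vanishes in degrees at most $g-2$, and asked whether it begins exactly in degree $2g-1$ for all $g\ge 5$ \cite[Question 7.1]{BBCMMW}. The answer is now known to be yes. Nonvanishing follows from work of Brown--Chan--Galatius--Payne \cite{BCGP}, and vanishing follows from Deng's recent proof of the Church--Farb--Putman conjecture \cite{CFP,Deng}.

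The homotopy type of $\LA{g}$ is a finer invariant of $\cA_g$, and the rational results might suggest that it is highly connected. We show that its connectivity is much smaller, and that it depends on the arithmetic of $g$.

For a prime $p$, let $s_p(g)$ be the least number of terms needed to write $g$ as a sum of numbers from the list
\[
1,\quad p-1,\quad p(p-1),\quad p^2(p-1),\quad\ldots
\]
of values $\varphi(p^a)$ of Euler's function, with repetition allowed. Thus $s_2(g)$ is the binary digit sum of $g$. Put $s(g)=\min_p s_p(g)$, and define
\[
c_p(g)=\min\{i:\widetilde H_i(\LA{g};\FF_p)\ne0\},\qquad c(g)=\min\{i:\pi_i(\LA{g})\neq 0\}.
\]
The link is simply connected (Lemma~\ref{lem:pi1}), so $c(g)=\min_p c_p(g)$ by the Hurewicz theorem.

\begin{maintheorem}\label{thm:A}
There is an absolute constant $C$ such that, for all $g\ge5$ and all primes $p$,
\[
\min\{s_p(g)+1,\ g-1\}\ \le\ c_p(g)\ \le\ 3s_p(g)+C.
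\]
Consequently $s(g)+1\le c(g)\le 3s(g)+C$.
\end{maintheorem}

At the prime $2$, the lower bound is nearly always attained, and by a very large group.

\begin{maintheorem}\label{thm:B}
There is a constant $g_0$ with the following property. Let $g\ge g_0$, and suppose that $g$ is odd, or that $g$ is not of the form $2^b+j$ with $0<j<g_0$. Then
\[
c_2(g)=s_2(g)+1\qquad\text{and}\qquad \dim H_{s_2(g)+1}(\LA{g};\FF_2)\ \ge\ g^{g/9}.
\]
\end{maintheorem}

The first homotopy group that can be nonzero is $\pi_2$. For a prime power $q$, let $h(q)$ be the class number of $\QQ(\zeta_q)$, and let $f(q)$ be the number of free orbits of $\Gal(\QQ(\zeta_q)/\QQ)$ on the class group. We have $f(q)\sim h(q)/\varphi(q)$ as $q\to\infty$ (Lemma~\ref{lem:class}).

\begin{maintheorem}\label{thm:C}
Let $g\ge 4$. Then $\pi_2(\LA{g})=0$ unless $g=\varphi(q)$ for a power $q$ of a prime $p$. In that case
\[
\dim\ \pi_2(\LA{g})\otimes\FF_p\ \ge\ f(q),
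\]
with equality if $q=p$.
\end{maintheorem}

These theorems give the extreme behavior of the connectivity.

\begin{corollary}\label{cor:order}
We have $c(g)\le \log_2(g+1)+1$ for all sufficiently large $g$. There are infinitely many $g$ with $c(g)>\frac1{101}\log g$, and infinitely many $g$ with $c(g)=2$.
\end{corollary}

The function $s_p$ arises as follows. The interior of $\At{g}$ is the quotient of the cone $\Omega_g$ of positive definite forms by $\GL_g(\ZZ)$. As an orbifold, it has no compactly supported cohomology below degree $g$. Modulo $p$, the underlying space differs from the orbifold along the fixed loci of finite $p$-subgroups $P$. By Borel--Serre duality, such a locus contributes nothing in degrees below the number of irreducible constituents of $P$ on $\QQ^g$, and this number is at least $s_p(g)$. That gives the lower bounds. For the upper bounds we use ideal classes without Galois symmetry to construct cyclic groups whose contributions cannot cancel. We then multiply the resulting classes by block sum.

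\medskip
\noindent{\bf Relationship with earlier work on torsion.}
For the boundary complex $\Delta_g$ of $\mathcal{M}_g$, Allcock--Corey--Payne proved simple connectivity and found torsion in the homology of $\Delta_4$ \cite{ACP}. Cyclotomic class numbers are known to enter the Farrell cohomology of $\GL_g(\ZZ)$, and hence its cohomology above the virtual cohomological dimension; see \cite{Ash} and the general theory in \cite[Chapter X]{Brown}. Theorem~\ref{thm:C} is a low-degree counterpart of this. Controlling an orbit space through the fixed points of $p$-subgroups is a standard method, used for partition complexes in \cite{ADL,AB}.

\medskip
\noindent{\bf Relationship with Hopf algebras.}
The products that we use, and the idea of detecting them with a coproduct, come from the rational Hopf algebras of \cite{BCGP} and of Ash--Miller--Patzt \cite{AMP}. We need a coproduct on the homology of the orbit spaces themselves, in every characteristic. We construct one directly in Section~\ref{sec:products}.

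\medskip

Section~\ref{sec:prelim} collects background on $\At{g}$, lattices and class groups. In Section~\ref{sec:comparison} we compare the orbit space with the orbifold and prove the vanishing theorem. Section~\ref{sec:isolated} constructs homology classes from cyclic subgroups, and Section~\ref{sec:products} studies their products. The main theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:questions} explains what our method leaves open, in particular the analogue modulo large primes of the Church--Farb--Putman conjecture.

\section{Preliminaries}\label{sec:prelim}

Borel--Moore homology $H^{\BM}_*$ is taken with coefficients in a field $\FF$. For the spaces considered here it is the reduced homology of the one-point compactification, and it is dual to $H^*_c$. It has pushforwards along proper maps and restrictions to open subsets, and these commute with each other.

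\subsection{The tropical moduli space}

Let $\Omega_g^{\mathrm{rt}}\supset\Omega_g$ be the cone of positive semidefinite forms on $\RR^g$ with rational kernel. The perfect cone decomposition makes $\At{g}=\Omega_g^{\mathrm{rt}}/\GL_g(\ZZ)$ a finite generalized cone complex, namely the cone over $\LA{g}$; see \cite[\S2, \S4]{BBCMMW}. The open subset
\[
X_g=\Omega_g/\GL_g(\ZZ)
\]
parametrizes isometry classes of Euclidean lattices of rank $g$, and its complement is $\At{g-1}$. Put
\[
\sW_{g,k}=H^{\BM}_k(\At{g})=\widetilde H_{k-1}(\LA{g}),\qquad \sH_{g,k}=H_k^{\BM}(X_g).
\]
We call $g$ the \emph{rank} and $k$ the \emph{degree}, and we omit an index to indicate a sum over it.

\begin{lemma}\label{lem:pi1}
For $g\ge2$, the space $\LA{g}$ is simply connected.
\end{lemma}

\begin{proof}
The link of $\Omega_g^{\mathrm{rt}}$ is a contractible cell complex \cite[\S3]{EGS}, and $\GL_g(\ZZ)$ acts simplicially on its barycentric subdivision. By \cite{Armstrong}, the fundamental group of the quotient is $\GL_g(\ZZ)$ modulo the subgroup generated by elements with a fixed point. Elements of finite order have fixed points. They generate the group, since each elementary matrix is the product of a diagonal sign matrix and an involution.
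\end{proof}

Block sums of perfect cones are perfect cones, so block sum defines proper maps $\At{a}\times\At{b}\to\At{a+b}$. The preimage of $X_{a+b}$ is $X_a\times X_b$. Hence $\sW$ and $\sH$ are graded-commutative algebras, and restriction $\sW\to\sH$ is a homomorphism.

We have $\sH_0=\FF$, and $\sH_1$ is spanned by the class $\eps$ of $X_1=\RR_{>0}$, of degree $1$. Reduction of binary forms gives $X_2\cong[0,1]\times[0,\infty)\times\RR_{>0}$. Thus $\sH_2=0$, and in particular $\eps^2=0$. The next lemma is the topological form of the inflation argument of \cite[\S5]{BBCMMW} and \cite{BCGP}.

\begin{lemma}\label{lem:inflation}
The map $\sW\to\sH$ is injective, and $\sH_{g,k}=\sW_{g,k}\oplus\eps\sW_{g-1,k-1}$.
\end{lemma}

\begin{proof}
Block sum is a proper map of pairs
\[
\bigl(\At{g-1}\times[0,\infty),\ \At{g-1}\times\{0\}\bigr)\longrightarrow(\At{g},\At{g-1}).
\]
By naturality, the connecting map $\sH_{g,k}\to\sW_{g-1,k-1}$ of the second pair sends $\eps w$ to $\pm w$. So the long exact sequence of that pair breaks into split short exact sequences.
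\end{proof}

\subsection{Euclidean lattices}

The \emph{slope} of a nonzero Euclidean lattice is the logarithm of its covolume divided by its rank. The lattice is \emph{semistable} if no nonzero sublattice has smaller slope.

\begin{fact}[Stuhler, Grayson; see \cite{Grayson}]\label{fact:HN}
A Euclidean lattice $L$ of rank $g$ has a unique filtration by saturated sublattices whose successive quotients are semistable of strictly increasing slopes. Let $\mu_1\le\dots\le\mu_g$ be these slopes, each repeated according to the rank of its quotient.
\begin{enumerate}[(i)]
\item The map $(\mu_1,\dots,\mu_g)\colon X_g\to\RR^g$ is continuous. It is proper by Mahler's criterion.
\item Where $\mu_a<\mu_{a+1}$, the step of rank $a$ is a locally constant function of the form.
\item The filtration of an orthogonal sum, indexed by slope, is the sum of the two filtrations.
\end{enumerate}
\end{fact}

\begin{fact}[Eichler, Kneser \cite{Kneser}]\label{fact:EK}
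A Euclidean lattice is the orthogonal sum of a uniquely determined set of orthogonally indecomposable sublattices.
\end{fact}

Let $X'_g\subset X_g$ be the closed set of lattices having an orthogonal summand of rank one. It is the image of $X_{g-1}\times X_1$, so $\eps\sH_{g-1}$ lies in the image of $H_*^{\BM}(X'_g)$.

\subsection{Cyclotomic class groups}

Call an ideal class of $\QQ(\zeta_q)$ \emph{asymmetric} if its stabilizer in the Galois group is trivial. There are $f(q)$ Galois orbits of asymmetric classes. Note that $f(2)=1$, and that an asymmetric class is not principal if $q>2$.

\begin{lemma}\label{lem:class}
As $q\to\infty$ through prime powers, $f(q)\sim h(q)/\varphi(q)$ and
\[
\log f(q)\ge\bigl(\tfrac14-o(1)\bigr)\varphi(q)\log q.
\]
\end{lemma}

\begin{proof}
Put $K=\QQ(\zeta_q)$ and $m=\varphi(q)$, and write $h=h^+h^-$ for class numbers of CM fields. By \cite[Theorem 4.20]{Washington}, $\log h^-(K)\sim\frac14 m\log q$. It therefore suffices to show that almost all classes are asymmetric.

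Let $\sigma\in\Gal(K/\QQ)$ have prime order and fixed field $E$. One finite place and at most $m/2$ infinite places ramify in $K/E$. Chevalley's ambiguous class number formula \cite[Chapter 13, \S4]{Lang} gives
$|\Cl(K)^\sigma|\le 2^{m/2}h(E)$.

If $E$ is real, then $h(E)=h^+(K)$. Otherwise $E$ is a CM field, and $h^+(E)$ divides $h^+(K)$ because $K^+/E^+$ is totally ramified at the prime dividing $q$. The field $E$ has at most $m/4$ odd Dirichlet characters $\chi$, and each has $|B_{1,\chi}|=O(\sqrt q\log q)$. The formula for the relative class number \cite[Theorem 4.17]{Washington} then gives $\log h^-(E)\le(\frac18+o(1))m\log q$. In both cases
\[
|\Cl(K)^\sigma|/h(K)\le\exp\bigl(-(\tfrac18-o(1))\,m\log q\bigr).
\]
The sum of these ratios over the fewer than $m$ choices of $\sigma$ tends to $0$.
\end{proof}

\section{A comparison between $X_g$ and its orbifold}\label{sec:comparison}

In this section and the next, we fix a prime $p$, take $\FF=\FF_p$, and abbreviate $s=s_p(g)$. Let $\Gamma=\GL_g(\ZZ)/\{\pm1\}$. The principal congruence subgroup $\Gamma(3)\subset\GL_g(\ZZ)$ is torsion-free. Put
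\[
Y=\Omega_g/\Gamma(3),\qquad G=\GL_g(\ZZ)/{\pm\Gamma(3)},
\]
so that $G$ is finite and $X_g=Y/G$. The Leray spectral sequence for equivariant cohomology is
\begin{equation}\label{eq:ss}
E_2^{k,l}=H^k_c(X_g;\cH^l)\ \Longrightarrow\ H^{k+l}_{G,c}(Y;\FF_p).
\end{equation}
The stalk of the sheaf $\cH^l$ at the image of $x\in\Omega_g$ is $H^l(\Gamma_x;\FF_p)$. A germ at $x$ is evaluated at a nearby point $x'$ by restriction to $\Gamma_{x'}\subset\Gamma_x$. In particular $\cH^0$ is constant, and $E_2^{k,0}$ is dual to $\sH_{g,k}$.

The barycentric subdivision of the perfect cone decomposition makes the one-point compactification $Y^+$ a finite pointed $G$-CW complex. Let $C_\bullet$ be its reduced cellular chain complex. Then $E_2^{*,l}$ is the cohomology of the complex obtained by applying $\operatorname{Ext}^l_{\FF_pG}(-,\FF_p)$ to each term of $C_\bullet$; see \cite[VII.7--8]{Brown}.

\begin{lemma}\label{lem:fixed}
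If $Q\subset G$ is a $p$-subgroup, then $H_k^{\BM}(Y^Q)=0$ for $k<s$. Moreover $H_k^{\BM}(Y)=0$ for $k<g$.
\end{lemma}

\begin{proof}
Choose a $p$-subgroup $\widetilde Q\subset\GL_g(\ZZ)/\Gamma(3)$ mapping onto $Q$. Since $\Gamma(3)$ acts freely on $\Omega_g$, the space $Y^Q$ is a finite disjoint union of quotients $\Omega_g^P/\Lambda_P$. Here $P\subset\GL_g(\ZZ)$ maps isomorphically to $\widetilde Q$, and $\Lambda_P$ is its centralizer in $\Gamma(3)$.

Let the distinct irreducible constituents of $P$ on $\QQ^g$ have multiplicities $n_1,\dots,n_t$, and put $n=\sum n_i$. The algebraic centralizer of $P$ is $\prod\GL_{n_i}(D_i)$ for division algebras $D_i$. Its real points act transitively on the convex cone $\Omega_g^P$, with maximal compact stabilizers. It has a split central torus of dimension $t$ and semisimple $\QQ$-rank $n-t$. By \cite[\S11.4]{BS}, the torsion-free arithmetic group $\Lambda_P$ has cohomological dimension $\dim\Omega_g^P-n$. Poincar\'e duality on the aspherical manifold $\Omega^P_g/\Lambda_P$ shows that its Borel--Moore homology vanishes below degree $n$.

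An irreducible rational representation of a $p$-group has dimension $\varphi(p^a)$ for some $a\ge0$. Hence $n\ge s$. For the trivial group, $n=g$.
\end{proof}

\begin{proposition}\label{prop:columns}
We have $E_2^{k,l}=0$ for all $k<s$ and all $l$.
\end{proposition}

\begin{proof}
We show that $T(C_\bullet)$ has no cohomology below degree $s$, for any additive contravariant functor $T$ from $\FF_pG$-modules to vector spaces. Let $S$ be a Sylow $p$-subgroup of $G$. The complex $C_\bullet$ is a direct summand of $\Ind_S^GC_\bullet$, so it is enough to treat the latter.

Filter the $S$-complex $Z=Y^+$ by adding one conjugacy class of isotropy groups at a time, in order of decreasing size. The resulting filtration of $C_\bullet$ splits in each degree. Its graded pieces are the complexes
\[
\Ind_{N_S(Q)}^S\,C_\bullet(Z^Q,Z^{>Q}),\qquad Z^{>Q}=\{\infty\}\cup\bigcup_{Q\subsetneq Q'\subset S}Z^{Q'}.
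\]
Any intersection of spaces $Z^{Q'}$ is the fixed set of a subgroup of $S$. By Lemma~\ref{lem:fixed} and Mayer--Vietoris, $Z^Q$ and $Z^{>Q}$ have no reduced homology below degree $s$. The same is then true of the pair.

Now $C_\bullet(Z^Q,Z^{>Q})$ is a bounded complex of free $\FF_p[N_S(Q)/Q]$-modules. So it is chain homotopy equivalent to a complex concentrated in degrees at least $s$. Inflation, induction and $T$ preserve homotopy equivalences and degreewise split exact sequences. The claim follows from the long exact sequences of the filtration.
\end{proof}

\begin{theorem}\label{thm:comparison}
We have $\sH_{g,k}=0$ for $k\le\min\{s+1,g-1\}$. The differential
\[
d_2\colon H^s_c(X_g;\cH^1)\longrightarrow H_c^{s+2}(X_g;\FF_p)
\]
is injective if $s+1<g$, and bijective if $s+2<g$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fixed}, $H^*_c(Y)$ vanishes below degree $g$, and hence so does the abutment of \eqref{eq:ss}. By Proposition~\ref{prop:columns}, no nonzero differential enters or leaves $E^{k,0}$ for $k\le s+1$. For the same reason, the displayed map is the only differential that can enter or leave $E^{s,1}$ or $E^{s+2,0}$.
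\end{proof}

Since $s\geq 1$ and $\sH_2=0$, we obtain the following.

\begin{corollary}\label{cor:low}
If $g\ge2$ and $k\le2$, then $\sH_{g,k}=0$.
\end{corollary}

\section{Isolated cyclic subgroups}\label{sec:isolated}

By Theorem~\ref{thm:comparison}, we can produce homology in the lowest possible degree by producing classes in $H^s_c(X_g;\cH^1)$. We do so by splitting off constant summands of $\cH^1$.

\subsection{A criterion}

\begin{definition}
A nontrivial cyclic $p$-subgroup $P\subset\Gamma$ is \emph{isolated} if it is central in its normalizer $N(P)$ and contains every element of $N(P)$ of $p$-power order. We write $F_P$ for the image of $\Omega_g^P$ in $X_g$.
\end{definition}

A proper subgroup of a finite $p$-group is properly contained in its normalizer. So an isolated subgroup is a Sylow subgroup of every finite subgroup of $\Gamma$ that contains it.

\begin{lemma}\label{lem:summand}
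Let $P$ be isolated. Then $F_P$ is closed and is homeomorphic to $\Omega_g^P/N(P)$. The constant sheaf $\FF_p$ on $F_P$ is a direct summand of $\cH^1$. Nonconjugate isolated subgroups give disjoint sets $F_P$.
\end{lemma}

\begin{proof}
The translates of $\Omega_g^P$ form a locally finite family, so $\Omega_g^P/N(P)\to X_g$ is a closed map. Conjugacy of the Sylow subgroups in each stabilizer shows that this map is injective, and also gives the last assertion.

Let $x\in\Omega_g^P$. By Burnside's normal complement theorem, restriction
\[
\Hom(\Gamma_x,\FF_p)\to\Hom(P,\FF_p)\cong\FF_p
\]
is an isomorphism. As $N(P)$ acts trivially on $P$, the sheaf $\cH^1|_{F_P}$ is constant. Suppose that $x'$ is near $x$ and does not lie over $F_P$. Each $p$-element of $\Gamma_{x'}$ is conjugate in $\Gamma_x$ to a nongenerator of $P$, and so is a $p$-th power in $\Gamma_x$. Hence every homomorphism $\Gamma_x\to\FF_p$ vanishes on $\Gamma_{x'}$. This shows that the subsheaf of sections of $\cH^1$ supported on $F_P$ maps isomorphically to the quotient sheaf $\cH^1|_{F_P}$.
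\end{proof}

\begin{proposition}\label{prop:criterion}
Suppose $s+1<g$, and let $P_1,\dots,P_n$ be pairwise nonconjugate isolated subgroups. Then
\[
\dim\sW_{g,s+2}\ \ge\ \sum_{i=1}^n\dim\ker\bigl(H^s_c(F_{P_i})\to H^s_c(F_{P_i}\cap X'_g)\bigr).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:summand} and Theorem~\ref{thm:comparison}, $d_2$ embeds the direct sum of these kernels in the dual of $\sH_{g,s+2}$. The spectral sequence \eqref{eq:ss} is natural for restriction to the closed subset $X'_g$. So the resulting classes restrict to zero on $X_g'$, and therefore annihilate $\eps\sH_{g-1}$. Now apply Lemma~\ref{lem:inflation}.
\end{proof}

\subsection{The prime $2$}

\begin{proposition}\label{prop:two}
Let $p=2$, and let $g=2^{b_1}+\dots+2^{b_s}\ge4$ with $b_1>\dots>b_s\ge0$. Put $q_i=2^{b_i+1}$. Suppose that $s=1$, or that $f(q_i)>0$ for some $i\ge2$. Then $\dim\sW_{g,s+2}\ge f(q_1)$.
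\end{proposition}

The hypothesis holds for all odd $g$, because $f(2)=1$.

\begin{proof}
Put $K_i=\QQ(\zeta_{q_i})$, and consider the order
\[
R=\ZZ[x]\Big/\prod_{i=1}^s\bigl(x^{2^{b_i}}+1\bigr)\ \subset\ K_1\times\dots\times K_s,
\]
which has rank $g$. Since $R/2R$ is local and $R$ is free over $\ZZ$, the only idempotents of $R$ are $0$ and $1$. The same holds for the image $R'$ of $R$ in $K_2\times\dots\times K_s$.

We first find the roots of unity $u=(u_1,\dots,u_s)$ in $R$. Suppose $u_1=1$. Then $u=1+(x^{2^{b_1}}+1)v$ for some $v\in R$, so $u_i=1+2v_i$ for $i\ge2$. A root of unity congruent to $1$ modulo $2$ is $\pm1$. Hence the image of $-v$ in $R'$ is idempotent, and
\begin{equation}\label{eq:units}
u=1\qquad\text{or}\qquad u=(1,-1,\dots,-1)=-x^{2^{b_1}}.
\end{equation}
As $x$ generates the roots of unity of $K_1$, every root of unity in $R$ has the form $\pm x^e$.

The map $\operatorname{Pic}R\to\prod\Cl(K_i)$ is surjective, as it is for any order. Choose an invertible ideal $L$ of $R$, with projections $I_i\subset K_i$, such that $[I_1]$ is a prescribed asymmetric class. If $s>1$, require also that $[I_i]$ be asymmetric for some $i\ge 2$. Identify $L$ with $\ZZ^g$, and let $P\subset\Gamma$ be generated by multiplication by $x$.

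We claim that $P$ is isolated. Let $n\in\GL(L)$ normalize $P$, so that $nxn^{-1}=\pm x^e$ for some $e$. The fields $K_i$ have distinct degrees, so conjugation by $n$ induces an automorphism $\sigma_i$ of each $K_i$. Moreover $n$ induces a $\sigma_i$-semilinear automorphism of $I_i$, so $\sigma_i$ fixes $[I_i]$. Thus $\sigma_1=1$, and $nxn^{-1}x^{-1}$ is one of the elements in \eqref{eq:units}. If $s>1$, the second is excluded because $\sigma_i=1$ for some $i\ge2$. Therefore $n$ is $R$-linear, and $N(P)=R^\times/\{\pm1\}$. This is an abelian group with torsion subgroup $P$, proving the claim. The conjugacy class of $P$ determines the Galois orbit of $[I_1]$, so we get at least $f(q_1)$ nonconjugate subgroups.

A $P$-invariant form is given by one positive number for each infinite place of each $K_i$. By Dirichlet's unit theorem, $F_P$ is the product of $\RR^s$ and a compact torus. Hence $H^s_c(F_P)=\FF_p$.

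Finally, $F_P$ is disjoint from $X'_g$. Suppose that an invariant form on $L$ had an orthogonal summand of rank one. By Fact~\ref{fact:EK}, its translates under $x$ would span a cyclic $R$-module that is a direct summand of $L$. But $L$ is indecomposable, since $\operatorname{End}_R(L)=R$. So $L$ would be cyclic and $I_1$ would be principal, a contradiction. Proposition~\ref{prop:criterion} completes the proof.
\end{proof}

\subsection{Odd primes}

\begin{proposition}\label{prop:odd}
Let $q$ be a power of an odd prime $p$, with $m=\varphi(q)\ge4$. Let $j\in\{0,1,2\}$, and if $j=2$ assume that $p\ge23$. Then $\dim\sW_{m+j,\,3+j}\ge f(q)$.
\end{proposition}

\begin{proof}
Put $g=m+j$. Reducing modulo $p-1$ shows that $s=1+j$.

Let $\zeta=\zeta_q$ and $K=\QQ(\zeta)$. Let $I$ be an ideal with asymmetric class, and let $\chi\colon I\to\FF_p$ be a surjection with kernel $(1-\zeta)I$. Put $L=I$ if $j=0$, and otherwise put
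\[
L=\{(y,t)\in I\oplus\ZZ^j:\chi(y)\equiv t_1\bmod p\}.
\]
Let $P\subset\Gamma$ be generated by the automorphism $\gamma=(\zeta,1)$ of $L$.

An element of $\GL(L)$ normalizing $P$ conjugates $\gamma$ to a power of itself, because $\gamma$ has odd order. So it preserves the isotypic components $K$ and $\QQ^j$, and the projections $I$ and $\ZZ^j$ of $L$. It acts semilinearly on $I$, hence linearly by asymmetry. Therefore $N(P)$ is the image of the group of pairs
\[
(u,A)\in\ZZ[\zeta]^\times\times\GL_j(\ZZ)\quad\text{with}\quad (At)_1\equiv \bar u\,t_1\bmod p\ \text{ for all }t,
\]
where $\bar u\in\FF_p^\times$ is the residue of $u$. (The congruence is omitted if $j=0$.) Under our assumptions $\GL_j(\ZZ)$ has no $p$-torsion, so $P$ is isolated. As before, we obtain at least $f(q)$ conjugacy classes. By Proposition~\ref{prop:criterion}, it remains to show that
\begin{equation}\label{eq:res}
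H_c^{1+j}(F_P)\longrightarrow H_c^{1+j}(F_P\cap X_g')
\end{equation}
is not injective.

Cyclotomic units have every residue in $\FF_p^\times$. So the matrices $A$ that occur form a group $\Theta$ which is $\GL_j(\ZZ)$ for $j\le1$, and is defined by $A_{12}\equiv0\bmod p$ for $j=2$. We have $\Omega_g^P=\RR_{>0}^{m/2}\times\Omega_j$. The quotient of the first factor by a finite index group of units is the product of $\RR$ and a compact torus, and all units act trivially on its $H^1_c$. Applying the K\"unneth formula to a finite index product subgroup of the group of pairs, and taking invariants, gives
\[
\dim H_c^{1+j}(F_P;\FF_p)\ \ge\ \dim H_c^{1+j}(F_P;\QQ)\ \ge\ \dim H^j_c(\Omega_j/\Theta;\QQ).
\]
For $j\le1$ the right side is $1$. For $j=2$, the space $\Omega_2/\Theta$ is the product of $\RR$ with the quotient of the modular curve $Y_0(p)$ by complex conjugation. The right side is then at least the genus of $X_0(p)$, which is at least $2$ for $p\ge 23$.

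Now consider an invariant form on $L$ with an orthogonal summand $\ZZ v$. By Fact~\ref{fact:EK}, the translates of $v$ span a cyclic $\ZZ[\gamma]$-module that is a direct summand of $L$. If it had $K$ as a rational constituent, it would surject onto $I$, since $K$ occurs only once in $L\otimes\QQ$. This is impossible, as $I$ is not principal. So $v=(0,t)$ with $t_1\equiv0\bmod p$, and $\ZZ t$ is an orthogonal summand of $\ZZ^j$. For $j\le1$ there is no such $t$, and the target of \eqref{eq:res} is zero.

For $j=2$, an element of $\Theta$ moves $t$ to the second basis vector and makes the form on $\ZZ^2$ diagonal. Conversely, every diagonal form gives a point of $X'_g$. An element of $\Theta$ carrying one diagonal form to another permutes the two axes and cannot exchange them, so it is a diagonal sign matrix. Thus $F_P\cap X'_g$ is the product of $\RR^3$ and a compact torus. The target of \eqref{eq:res} has dimension $1$, while the source has dimension at least $2$.
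\end{proof}

\section{Block sums}\label{sec:products}

In this section the field $\FF$ is arbitrary. To show that products are nonzero, we cut a lattice along its canonical filtration at slope $0$.

\begin{proposition}\label{prop:coproduct}
There is a homomorphism of bigraded algebras $\Delta\colon\sH\to\sH\otimes\sH$ such that, for $x\in\sH_g$, the components of $\Delta(x)$ in $\sH_g\otimes\sH_0$ and $\sH_0\otimes\sH_g$ are $x\otimes1$ and $1\otimes x$.
\end{proposition}

\begin{proof}
Let $X_g^{<}$ and $X_g^{>}$ be the open subsets of $X_g$ on which all slopes are negative, respectively positive. For $g>0$, rescaling identifies $X_g$ with $\{\mu_g=0\}\times\RR$, and $X_g^<$ with $\{\mu_g=0\}\times\RR_{<0}$. So restriction identifies $\sH$ with $\bigoplus_g H_*^{\BM}(X_g^<)$. By Fact~\ref{fact:HN}(iii), the preimage of $X^<_{a+b}$ under block sum is $X_a^<\times X_b^<$, so this identification respects products. The same holds for $X_g^>$.

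Let $U_g\subset X_g$ be the open set on which no slope is zero. Let $L_{<0}$ be the step of the canonical filtration that accounts for the negative slopes, and define
\[
\rho\colon U_g\longrightarrow\coprod_{a+b=g}X_a^<\times X_b^>,\qquad L\longmapsto(L_{<0},\,L/L_{<0}).
\]
This map is continuous by Fact~\ref{fact:HN}(ii). It is proper by Fact~\ref{fact:HN}(i), because the slopes of $L$ are those of $L_{<0}$ together with those of $L/L_{<0}$. Define $\Delta$ to be restriction to $U_g$ followed by $\rho_*$, the K\"unneth isomorphism, and the identifications above. The components with $a=0$ or $b=0$ are as claimed.

By Fact~\ref{fact:HN}(iii), the preimage of $U_{g+g'}$ under block sum is $U_g\times U_{g'}$, and $\rho(L\oplus L')$ is the coordinatewise sum of $\rho(L)$ and $\rho(L')$. Hence $\Delta$ is multiplicative, with the usual sign rule.
\end{proof}

Call an element of $\sH$ \emph{decomposable} if it is a sum of products of two elements of positive rank. Let $r>0$, and let $\xi$ be a linear functional on $\sH_{r,d}$ that vanishes on decomposables, extended by zero to $\sH$. Put $\partial_\xi=(\xi\otimes1)\Delta$. This operator lowers rank by $r$, and $\partial_\xi x=\xi(x)$ for $x\in\sH_{r,d}$. Proposition~\ref{prop:coproduct} gives
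\begin{equation}\label{eq:leibniz}
\partial_\xi(xy)=(\partial_\xi x)\,y+(-1)^{d\deg x}\,x\,\partial_\xi y .
\end{equation}

\begin{lemma}\label{lem:annihilator}
Let $V\subset\sH_{r,d}$ be a subspace containing no nonzero decomposable element, and let $y\ne0$ be homogeneous of rank $n$. If $\dim V>n/r$, then $xy\neq0$ for some $x\in V$.
\end{lemma}

\begin{proof}
Suppose that linearly independent elements $x_1,\dots,x_t$ of $V$ annihilate $y$. We prove by induction on $t$ that $n\ge tr$. Choose $\xi$ as above with $\xi(x_1)=1$ and $\xi(x_i)=0$ for $i>1$. Applying \eqref{eq:leibniz} to $x_1y=0$ gives $y=\pm x_1\partial_\xi y$, so $\partial_\xi y\neq0$. Applying it to $x_iy=0$ gives $x_i\partial_\xi y=0$ for $i>1$. By induction, $n-r\ge(t-1)r$.
\end{proof}

We also need the known rational classes in degree twice the rank \cite{BCGP}. They can be recovered quickly from the computations in small rank.

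\begin{lemma}\label{lem:rational}
If $j\ge0$ and $j\notin\{1,2,4\}$, then $\sW_{j,2j}\neq0$.
\end{lemma}

\begin{proof}
By universal coefficients we may take $\FF=\QQ$. By \cite[Theorem A and \S6]{BBCMMW}, we have $\sW_4=0$, and there are nonzero classes $x_j\in\sW_{j,2j}$ for $j=3,5,7$. Since $\sH_2=0$ and $\eps\sH_4=\eps^2\sW_3=0$, there are no nonzero decomposables of rank $3$ or $5$. Choose functionals $\xi_3,\xi_5$ with $\xi_3(x_3)=\xi_5(x_5)=1$. Then $\partial_{\xi_5}x_3=0$ for reasons of rank, and \eqref{eq:leibniz} gives
\[
\partial_{\xi_3}^a\partial_{\xi_5}^b(x_3^ax_5^b)=a!\,b!\neq0 .
\]
Every $j\notin\{1,2,4,7\}$ has the form $3a+5b$ with $a,b\ge0$.
\end{proof}

\section{The connectivity of $\LA{g}$}\label{sec:proofs}

Using Lemma~\ref{lem:class}, fix $q_0\ge23$ such that $f(q)\ge3q$ for all prime powers $q\ge q_0$.

\subsection{Bounds for all $g$ and $p$}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
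By Lemma~\ref{lem:inflation} and Theorem~\ref{thm:comparison},
\begin{equation}\label{eq:lower}
\widetilde H_i(\LA{g};\FF_p)=\sW_{g,i+1}=0\qquad\text{for }i\le\min\{s_p(g),g-2\}.
\end{equation}
This is the lower bound for $c_p(g)$. The lower bound for $c(g)$ follows, because $s(g)\le s_2(g)\le g-2$ for $g\ge4$.

For the upper bound, let $q\ge q_0$ be a power of $p$, and put
\[
V_0(q)=\sW_{\varphi(q),\,3},\qquad V_1(q)=\sW_{\varphi(q)+1,\,4}.
\]
Both spaces have dimension at least $3q$, by Propositions~\ref{prop:two} and~\ref{prop:odd}. By Corollary~\ref{cor:low}, in ranks at least $3$ there are no nonzero decomposables of degree $3$, and those of degree $4$ are multiples of $\eps$. By Lemma~\ref{lem:inflation}, neither $V_0(q)$ nor $V_1(q)$ contains a nonzero decomposable. Lemma~\ref{lem:annihilator} therefore gives the following statement.
\begin{itemize}
\item[$(*)$] If $y\in\sW$ is nonzero and homogeneous of rank less than $3q\varphi(q)$, then $V_0(q)\,y\ne0$ and $V_1(q)\,y\ne0$.
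\end{itemize}

Choose an expression of $g$ as a sum of $s_p(g)$ numbers $\varphi(p^a)$. Each number in this list divides the next. So for each power $q$ of $p$, the terms smaller than $\varphi(q)$ have sum less than $\varphi(q)$: otherwise several of them could be replaced by $\varphi(q)$.

Let $\varphi(q_1)\le\dots\le\varphi(q_k)$ be the terms with $q_i\ge23q_0$, and let $j$ be the sum of the remaining terms. If $p\ge23q_0$, then $s_p(g)=j+k$. Otherwise $j<(23q_0)^2$. In either case
\begin{equation}\label{eq:cost}
2j+3k\le3s_p(g)+2(23q_0)^2 .
\end{equation}
If $j\in\{1,2,4\}$, then $k\ge1$, since $g\ge5$.

We now choose a nonzero class $y$ and multiply it successively by elements of a list of spaces.
\begin{itemize}
\item \textbf{Case 1:} $j\notin\{1,2,4\}$. Take $y\in\sW_{j,2j}$, by Lemma~\ref{lem:rational}, and use $V_0(q_1),\dots,V_0(q_k)$.
\item \textbf{Case 2:} $j\in\{1,4\}$. Take $y\in\sW_{j-1,2j-2}$, and use $V_1(q_1),V_0(q_2),\dots,V_0(q_k)$.
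\item \textbf{Case 3:} $j=2$ and $p\ge23$. Take $y\in\sW_{\varphi(q_1)+2,\,5}$, by Proposition~\ref{prop:odd}, and use $V_0(q_2),\dots,V_0(q_k)$.
\item \textbf{Case 4:} $j=2$ and $p<23$. Put $q'=q_1/p>q_0$, so that $\varphi(q_1)=p\,\varphi(q')$. Take $y=1$, and use two copies of $V_1(q')$, then $p-2$ copies of $V_0(q')$, then $V_0(q_2),\dots,V_0(q_k)$.
\end{itemize}
When a space $V_i(q)$ is reached, the product formed so far has rank less than $\varphi(pq)+2<3q\varphi(q)$. So by $(*)$ we can keep the product nonzero at every step. In each case the final class has rank $g$ and degree at most $2j+3k+56$. Together with \eqref{eq:cost}, this proves the upper bound.
\end{proof}

\subsection{Exact results}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $g_0\ge q_0$, and use the notation of Proposition~\ref{prop:two}. Its hypothesis holds if $g$ is odd or is a power of $2$. In the remaining cases $q_2>g-2^{b_1}\ge g_0$, so $f(q_2)>0$ and the hypothesis holds again. Therefore
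\[
\dim H_{s_2(g)+1}(\LA{g};\FF_2)=\dim\sW_{g,s_2(g)+2}\ge f(q_1).
\]
Since $\varphi(q_1)>g/2$ and $q_1>g$, Lemma~\ref{lem:class} gives $\log f(q_1)\ge(\frac18-o(1))g\log g$. After enlarging $g_0$, we get $f(q_1)\ge g^{g/9}$. The homology in lower degrees vanishes by \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:pi1}, the group $\pi_2(\LA{g})$ is finitely generated, and its reduction modulo $p$ is $\sW_{g,3}$. By \eqref{eq:lower}, this vanishes unless $s_p(g)=1$, that is, unless $g=\varphi(q)$ for a power $q$ of $p$. The lower bound $f(q)$ is contained in Propositions~\ref{prop:two} and~\ref{prop:odd}.

Now let $g=p-1$. By Theorem~\ref{thm:comparison}, $\dim\sW_{g,3}\le\dim H^1_c(X_g;\cH^1)$. Rescaling splits off a factor $\RR$ from $X_g$. So $H^1_c(X_g;\cH^1)$ is the space of compactly supported sections of $\cH^1$ over the lattices of covolume one.

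By Minkowski's bound, the nontrivial finite $p$-subgroups $P\subset\Gamma$ have order $p$. A generator of $P$ makes $\ZZ^g$ an ideal of $\ZZ[\zeta_p]$, so conjugacy classes of these subgroups correspond to Galois orbits of ideal classes. A section of $\cH^1$ restricts to a homomorphism $P\to\FF_p$ at each point fixed by $P$, and is determined by these restrictions. The fixed set of $P$ is connected, so the homomorphism does not depend on the point. It is therefore invariant under $N(P)$. If the ideal class is not asymmetric, then $N(P)$ acts nontrivially on $P$ and the homomorphism is zero. Hence the space of sections has dimension at most $f(p)$.
\end{proof}

\begin{example}
For primes $5\le p\le31$ we have $h(p)<p-1$, so $f(p)=0$. The class group of $\QQ(\zeta_{37})$ is cyclic of order $37$, and the Galois group acts on it through the fifth power of the cyclotomic character \cite{Washington}. This character is faithful, so $f(37)=1$. Thus $37$ is the least prime $p\ge5$ for which $\pi_2(\LA{p-1})\otimes\FF_p\neq0$, and
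\[
\pi_2(\LA{36})\otimes\FF_{37}\cong\FF_{37}.
\]
\end{example}

\subsection{The maximal order}

\begin{proof}[Proof of Corollary~\ref{cor:order}]
We have $s_2(g)\le\log_2(g+1)$, so Theorem~\ref{thm:B} gives the upper bound whenever it applies. For the other large $g$, the number $s_2(g)$ is bounded, and so is $c(g)$ by Theorem~\ref{thm:A}. By Theorem~\ref{thm:C}, $c(p-1)=2$ for all primes $p\ge q_0$.

It remains to find $g$ with $s(g)$ large. Let $B$ be a large integer, and put $T=e^{100B}$ and $N=\operatorname{lcm}(1,\dots,3B)\le e^{4B}$. There are at least $T^{0.96}-1$ integers $g\in(T,2T]$ with $g\equiv2B\bmod N$. We count those for which $s_p(g)\le B$ for some $p$.

Suppose $p>3\sqrt T$. Then $p(p-1)>g$, so $g=j+k(p-1)$ with $k\ge1$ and $j+k\le B$. The integer $n=2B+k-j$ lies in $(B,3B]$, and $kp\equiv n\bmod N$. Thus $n$ divides $kp$. Since $p>n$, it divides $k$, which is impossible.

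If $T^{1/10}<p\le3\sqrt T$, then at most $12$ of the numbers $\varphi(p^a)$ are at most $2T$. These primes account for at most $3\sqrt T(B+1)^{12}$ values of $g$.

If $p\le T^{1/10}$, then at most $200B$ of the numbers $\varphi(p^a)$ are at most $2T$. Each such prime accounts for at most $\binom{201B}{B}\le e^{7B}$ values of $g$, and together they account for at most $T^{0.17}$.

So for large $B$ some $g\in(T,2T]$ has $s(g)>B\ge\frac1{101}\log g$. Theorem~\ref{thm:A} finishes the proof.
\end{proof}

\section{Relationship with the cohomology of $\GL_g(\ZZ)$}\label{sec:questions}

Deng \cite{Deng} proves that $H^{\binom g2-i}(\SL_g(\ZZ);\QQ)=0$ for $0\le i<g-1$. By Poincar\'e duality, $\sH_{g,k}$ then vanishes rationally for $k<2g-1$. Lemma~\ref{lem:inflation}, applied in rank $g+1$, shows that $\sW_{g,k}$ vanishes rationally for $k<2g$. This is the vanishing quoted in the introduction; it is not used in our proofs. It shows that all the reduced integral homology of $\LA{g}$ below degree $2g-1$ is torsion.

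The classes of Section~\ref{sec:isolated} come from lattices with automorphisms of order $p$, and they lie in degrees where the orbifold has no Borel--Moore homology. For $p>g+1$ there are no such automorphisms. Our results then give only
\[
g-1\le c_p(g)\le2g-1 ,
\]
which already follows from the arguments of \cite{BBCMMW,BCGP}. Closing this gap is a form of the Church--Farb--Putman conjecture modulo $p$, and we make no progress on it here. Nor do we determine $c(g)$ exactly in general.

\begin{question}\mbox{}
\begin{enumerate}
\item Is $c_p(g)=2g-1$ for all $g\ge5$ and all primes $p>g+1$?
\item For a fixed odd prime $p$, is $c_p(g)-s_p(g)$ bounded as $g\to\infty$? Theorems~\ref{thm:A} and~\ref{thm:B} show that this holds for $p=2$.
\item What is the $p$-primary part of $\pi_2(\LA{g})$ when $g=\varphi(p^a)$ with $a\ge2$?
\end{enumerate}
\end{question}

\begin{thebibliography}{BBCMMW24}

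\bibitem[ACP22]{ACP} D.~Allcock, D.~Corey, and S.~Payne, \emph{Tropical moduli spaces as symmetric $\Delta$-complexes}, Bull. Lond. Math. Soc. \textbf{54} (2022).

\bibitem[Arm65]{Armstrong} M.~A.~Armstrong, \emph{On the fundamental group of an orbit space}, Proc. Cambridge Philos. Soc. \textbf{61} (1965).

\bibitem[AB21]{AB} G.~Arone and L.~Brantner, \emph{The action of Young subgroups on the partition complex}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{133} (2021).

\bibitem[ADL16]{ADL} G.~Arone, W.~Dwyer, and K.~Lesh, \emph{Bredon homology of partition complexes}, Doc. Math. \textbf{21} (2016).

\bibitem[Ash89]{Ash} A.~Ash, \emph{Farrell cohomology of $\GL(n,\ZZ)$}, Israel J. Math. \textbf{67} (1989).

\bibitem[AMP24]{AMP} A.~Ash, J.~Miller, and P.~Patzt, \emph{Hopf algebras, Steinberg modules, and the unstable cohomology of $\SL_n(\ZZ)$ and $\GL_n(\ZZ)$}, arXiv:2404.13776.

\bibitem[BS73]{BS} A.~Borel and J.-P.~Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. \textbf{48} (1973).

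\bibitem[BBCMMW24]{BBCMMW} M.~Brandt, J.~Bruce, M.~Chan, M.~Melo, G.~Moreland, and C.~Wolfe, \emph{On the top-weight rational cohomology of $\cA_g$}, Geom. Topol. \textbf{28} (2024); arXiv:2012.02892.

\bibitem[BCGP24]{BCGP} F.~Brown, M.~Chan, S.~Galatius, and S.~Payne, \emph{Hopf algebras in the cohomology of $\cA_g$, $\GL_n(\ZZ)$, and $\SL_n(\ZZ)$}, arXiv:2405.11528.

\bibitem[Bro82]{Brown} K.~S.~Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[CFP14]{CFP} T.~Church, B.~Farb, and A.~Putman, \emph{A stability conjecture for the unstable cohomology of $\SL_n\ZZ$, mapping class groups, and $\mathrm{Aut}(F_n)$}, Contemp. Math. \textbf{620} (2014).

\bibitem[Den26]{Deng} T.~Deng, \emph{Vanishing near the virtual cohomological dimension of $\SL_n(\ZZ)$}, arXiv:2610.39960.

\bibitem[EVGS13]{EGS} P.~Elbaz-Vincent, H.~Gangl, and C.~Soul\'e, \emph{Perfect forms, K-theory and the cohomology of modular groups}, Adv. Math. \textbf{245} (2013).

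\bibitem[Gra84]{Grayson} D.~R.~Grayson, \emph{Reduction theory using semistability}, Comment. Math. Helv. \textbf{59} (1984).

\bibitem[Kne54]{Kneser} M.~Kneser, \emph{Zur Theorie der Kristallgitter}, Math. Ann. \textbf{127} (1954).

\bibitem[Lan90]{Lang} S.~Lang, \emph{Cyclotomic fields I and II}, Graduate Texts in Mathematics 121, Springer, 1990.

\bibitem[Was97]{Washington} L.~C.~Washington, \emph{Introduction to cyclotomic fields}, second edition, Graduate Texts in Mathematics 83, Springer, 1997.

\end{thebibliography}

\end{document}
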